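\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[On space-filling curves and Homma's constant]{On space-filling curves of minimal degree and Homma's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many rational points an irreducible projective curve of given degree over $\F_q$ can have. We prove that the least degree of a curve through all rational points of $\PP^n$ is $q^{n-1}+2q^{n-2}+\dots+n$, and that a smooth curve attains it. This extends theorems of Tallini and of Homma and Kim from the plane to all dimensions.

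It follows that Homma's constant $D(q)$, the analogue of Ihara's constant with the degree in place of the genus, equals $q-1$ for every $q$. We also show that every family of curves attaining $D(q)$ is asymptotically bad with respect to the genus.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $q$ be a prime power and let $k$ be an algebraic closure of $\F_q$. By a \emph{curve} we mean a reduced, geometrically irreducible, closed subscheme of dimension one of some projective space over $\F_q$. It may be singular. For a curve $C$ we write $d(C)$ for its degree, $g(C)$ for the genus of its normalization, and $N(C)$ for its number of $\F_q$-rational points. A singular rational point is counted once.

Two sequences of integers will be used throughout:
$$
\pi_n := \#\PP^n(\F_q) = 1+q+\dots+q^n, \qquad
\delta_n := \pi_0+\dots+\pi_{n-1} = \sum_{i=1}^n i\,q^{n-i},
$$
with $\pi_{-1}:=0$ and $\delta_0:=0$. They satisfy
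\begin{equation}\label{eq:delta}
(q-1)\,\delta_n = \pi_n-(n+1).
\end{equation}

A curve $C\subset\PP^n$ is called \emph{space-filling} if it contains $\PP^n(\F_q)$. Katz \cite{katz} constructed smooth curves through all rational points of affine space, and asked whether the same can be done on smooth projective varieties. Gabber \cite{gabber} and Poonen \cite{poonen} proved that it can. Their results do not determine how small the degree can be. In the plane, Tallini \cite{tallini} showed that the least degree is $q+2$, and Homma and Kim \cite{hk} showed that it is attained by smooth curves. Smooth space-filling complete intersections in $\PP^3$ are studied in \cite{cdmmm}. To our knowledge, the least degree of a space-filling curve in $\PP^n$ has not been determined for $n\ge3$.

This is a special case of a more general problem. Let $M_q(d)$ be the maximum of $N(C)$ over all curves of degree $d$, in projective spaces of any dimension. Homma \cite{homma} introduced the constant
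$$
D(q) := \limsup_{d\to\infty} \frac{M_q(d)}{d}
$$
as an analogue of Ihara's constant $A(q)$, which is defined in the same way with smooth curves and their genus. He proved $A(q)/2\le D(q)\le q$. Beelen, Montanucci and Vicino \cite{bmv} proved that $D(q)\le q-1$, that $D(q)\ge1$ for $q>2$, and that $D(q)\ge (q-\sqrt q)/(\sqrt q+1)$ when $q$ is a square. These are the best bounds known to us. Since $A(q)\le\sqrt q-1$ by the Drinfeld--Vl\u{a}du\c{t} bound, all the lower bounds are smaller than $\sqrt q$, and so they leave open even the order of magnitude of $D(q)$.

We solve both problems.

\begin{thm}\label{main}
Let $q$ be a prime power.
\smallskip

\noindent (i) Let $n\ge2$. The least degree of a space-filling curve in $\PP^n$ is
$$
\delta_n = q^{n-1}+2q^{n-2}+\dots+(n-1)q+n .
$$
It is attained by a smooth curve of genus $(n-1)(\pi_n-1)/2$.
\smallskip

\noindent (ii) We have $M_q(\delta_n)=\pi_n$ for all $n\ge2$. Furthermore,
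$$
\lim_{d\to\infty}\ \frac1d\,\max_{e\le d} M_q(e) = q-1 .
$$

\noindent (iii) Let $C_1,C_2,\ldots$ be curves such that $d(C_i)\to\infty$ and $N(C_i)/d(C_i)\to q-1$. Then $g(C_i)/N(C_i)\to\infty$.
\end{thm}

The lower bound in (i) and the upper bounds in (ii) come from an inequality of Homma \cite{homma}, which is Proposition \ref{prop:homma} below. We include a proof because (iii) needs a refinement of it. The main point of (i) and (ii) is that this inequality is sharp in every dimension.

The curves that attain it are inverse images of a line under the Lang isogeny of a torus. As abstract curves they are classical. Their function fields are the maximal real subfields of the cyclotomic function fields of Carlitz and Hayes \cite{hayes}, which Quebbemann \cite{quebbemann} used to construct codes. Our coordinate functions are, up to normalization, the Gauss sums of Thakur \cite{thakur}, and the valuations in \eqref{eq:valuations} are a form of his Stickelberger theorem. We shall not need these facts, as we derive everything from the defining equations. The proof of (iii) uses a determinant of the kind introduced by St\"ohr and Voloch \cite{sv}. Such determinants with more than one power of Frobenius appear in the work of Arakelian and Borges \cite{ab}.

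The theorem has the following consequence for Homma's constant.

\begin{cor}\label{cor}
We have $D(q)=q-1$, and the value is the same if only smooth curves are allowed. On the other hand, for every $c>0$ there is an $\varepsilon>0$ such that
$$
N(C)\le (q-1-\varepsilon)\,d(C)
$$
for all curves $C$ of sufficiently large degree that satisfy $N(C)\ge c\,g(C)$.
\end{cor}

\begin{proof}
By (ii) we have $D(q)\le q-1$. The smooth curves in (i) have $N/d=\pi_n/\delta_n$, which tends to $q-1$ by \eqref{eq:delta}. If the last assertion failed for some $c$, there would be a sequence of curves with $d\to\infty$, $N/d\to q-1$ and $g/N\le 1/c$. This contradicts (iii).
\end{proof}

Apart from the bound $D(q)\ge1$, the lower bounds of \cite{homma} and \cite{bmv} come from asymptotically good families of curves. The Corollary shows that no such family reaches the true value. Two questions are not settled here: we do not classify the space-filling curves of degree $\delta_n$, and we do not show that $M_q(d)/d$ itself converges.

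\section{Rational points and the degree}

\subsection{Hyperplane sections}\label{hyperplanes}

A curve in $\PP^n$ is \emph{nondegenerate} if it lies in no hyperplane. The linear span of a curve is defined over $\F_q$, so every curve is nondegenerate in some $\PP^n$ over $\F_q$.

\begin{prop}[Homma]\label{prop:homma}
Let $C\subset\PP^n$ be a nondegenerate curve. Then
$$
\delta_n\, N(C)\le \pi_n\, d(C).
$$
\end{prop}

The proof consists in summing over all rational hyperplanes, and we first estimate the local terms.

Let $X$ be a smooth curve and let $\phi:X\to\PP^n$ be a morphism over $\F_q$ with nondegenerate image. For a place $Q$ of $X$ put
$$
w(Q) := \deg Q\cdot\sum_H \ord_Q(\phi^*H),
$$
where $H$ runs over the $\pi_n$ hyperplanes defined over $\F_q$. Then
\begin{equation}\label{eq:total}
\sum_Q w(Q) = \pi_n \deg \phi^*\mathcal O(1).
\end{equation}
If $\deg Q=1$, then the nonzero linear forms over $\F_q$ have exactly $n+1$ distinct orders of vanishing at $Q$, say $0=j_0<j_1<\dots<j_n$. For $s\le n$, call $Q$ \emph{$s$-regular} if $\deg Q=1$ and $j_i=i$ for all $i\le s$.

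\begin{lem}\label{lem:local}
Suppose that $\phi(Q)$ is a rational point. Then $w(Q)\ge\delta_n$. If moreover $3\le s\le n$ and $Q$ is not $s$-regular, then $w(Q)\ge\delta_n+q^{n-s}$.
\end{lem}

\begin{proof}
Suppose first that $\deg Q=1$. The linear forms of order at least $j_i$ form a space of dimension $n+1-i$. Hence exactly $q^{n-i}$ rational hyperplanes have order $j_i$, and
$$
w(Q)=\sum_{i=0}^n j_i\,q^{n-i} = \delta_n+\sum_{i=0}^n (j_i-i)\,q^{n-i}.
$$
Since $j_i\ge i$, both claims follow.

Now suppose that $\deg Q\ge2$. There are $\pi_{n-1}$ rational hyperplanes through $\phi(Q)$, and $\pi_{n-1}\ge\delta_{n-1}$ by \eqref{eq:delta}. Thus
$$
w(Q)\ge 2\pi_{n-1}\ge \pi_{n-1}+\delta_{n-1}=\delta_n .
$$
For the second claim, if $\deg Q\ge3$ then $w(Q)\ge3\pi_{n-1}\ge\delta_n+q^{n-1}$. If $\deg Q=2$, then the linear forms of order at least $2$ have codimension at most $2$ in the $n$-dimensional space of forms vanishing at $\phi(Q)$. So at least $\pi_{n-3}$ hyperplanes have order at least $2$, and $w(Q)\ge 2\pi_{n-1}+2\pi_{n-3}\ge\delta_n+q^{n-3}$.
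\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:homma}]
Let $\phi:X\to C$ be the normalization. Choose one place above each rational point of $C$, and combine Lemma \ref{lem:local} with \eqref{eq:total}.
\end{proof}

\subsection{Lang covers of a line}\label{lang}

Let $M\in\F_q[T]$ be monic and squarefree of degree $n+1\ge2$. Put
$$
R:=\F_q[T]/(M), \qquad h(M):=\#(R^\times/\F_q^\times),
$$
and identify $\PP^n$ with the space of lines in $R$.

Let $Z\subset k$ be the set of roots of $M$. Evaluation at the roots gives coordinates $y_\alpha$, $\alpha\in Z$, on $R\otimes k$. In these coordinates the $q$-Frobenius $F$ of $\PP^n$ is given by
$$
(Fy)_{\alpha^q}=y_\alpha^{\,q}.
$$
Let $G\subset\PP^n$ be the open set where no $y_\alpha$ vanishes. Multiplication in $R$ makes $G$ a torus over $\F_q$, with $G(\F_q)=R^\times/\F_q^\times$. By Lang's theorem \cite{lang}, the map
$$
\lambda:G\to G,\qquad \lambda(y):=Fy/y,
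$$
is a finite \'etale Galois cover, whose group is its kernel $G(\F_q)$.

Let $U:=\PP^1\setminus Z$, with coordinate $t$, and define $\iota:U\to G$ by
$$
\iota(t):=[t-T]=(t-\alpha)_{\alpha\in Z}, \qquad \iota(\infty):=[1].
$$
This is an isomorphism onto the intersection of $G$ with the line through $[1]$ and $[T]$. Put $Y:=\lambda^{-1}(\iota(U))$, and let $C_M$ be the closure of $Y$ in $\PP^n$. Then $Y$ is smooth, and $Y\to U$ is finite \'etale of degree $h(M)$.

\begin{prop}\label{prop:general}
The scheme $C_M$ is a curve, and
$$
N(C_M)\ \ge\ h(M)\ \ge\ (q-1)\,d(C_M).
$$
\end{prop}

For irreducible $M$ we can describe the curve exactly.

\begin{prop}\label{prop:irreducible}
Suppose that $M$ is irreducible. Then $C_M$ is a smooth space-filling curve in $\PP^n$, of degree $\delta_n$ and genus $(n-1)(\pi_n-1)/2$.
\end{prop}

Both proofs begin with the following lemma.

\begin{lem}\label{lem:connected}
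The scheme $Y$ is geometrically connected.
\end{lem}

\begin{proof}
We work over $k$. The characters of $G$ are the monomials $\chi=\prod y_\alpha^{m_\alpha}$ with $\sum m_\alpha=0$, and $\chi\circ\iota=\prod(t-\alpha)^{m_\alpha}$. In particular, if $\chi\circ\iota$ is an $\ell$-th power in $k(t)$, then $\chi$ is the $\ell$-th power of a character.

Suppose that $Y$ is disconnected, and let $Y_0$ be a component. Its stabilizer $\Gamma$ is a proper subgroup of $G(\F_q)$. Hence $\Gamma$ is killed by a character of $G(\F_q)$ of some prime order $\ell$. Since $h(M)$ is prime to $q$, we may take this character to have values in $k^\times$, and it extends to a character $\psi$ of the torus $G$. As $\psi^\ell$ is trivial on $\ker\lambda$, we have $\psi^\ell=\chi\circ\lambda$ for a character $\chi$.

The restriction of $\psi$ to $Y_0$ is $\Gamma$-invariant, so it descends to a function on $Y_0/\Gamma=U$. The $\ell$-th power of this function is $\chi\circ\iota$. Hence $\chi=\chi_1^\ell$ for a character $\chi_1$, and then $\psi=\chi_1\circ\lambda$. So $\psi$ is trivial on $G(\F_q)$, which is a contradiction.
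\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Since $Y$ is smooth and geometrically connected, $C_M$ is a curve. The fibre of $Y$ over $t=\infty$ is $G(\F_q)$, which gives the first inequality.

Let $X$ be the normalization of $C_M$ over $k$. The function $t$ has degree $h(M)$ on $X$. Represent the map $X\to\PP^n$ by functions $y_\alpha\in k(X)^\times$. By the definition of $Y$, there is a function $u\in k(X)^\times$ such that
\begin{equation}\label{eq:frob}
y_\alpha^{\,q} = u\,(t-\alpha^q)\,y_{\alpha^q} \qquad\text{for all }\alpha\in Z .
\end{equation}
For a normalized valuation $v$ of $k(X)$ put
$$
\mu(v):=\min_\alpha v(y_\alpha), \qquad \nu(v):=\min_\alpha v(t-\alpha).
$$
Then $\sum_v\mu(v)=-d(C_M)$. Since $Z$ has at least two elements, $\nu(v)=\min(0,v(t))$, and so $\sum_v\nu(v)=-h(M)$. From \eqref{eq:frob} we get
$$
q\,\mu(v)\ \ge\ v(u)+\nu(v)+\mu(v).
$$
Summing over $v$ gives $-q\,d(C_M)\ge -h(M)-d(C_M)$, which is the second inequality.
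\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:irreducible}]
Now $R$ is a field. Hence $G(\F_q)=\PP^n(\F_q)$, the curve $C_M$ is space-filling, and $h(M)=\pi_n$.

Keep the notation of the previous proof. Write the roots of $M$ as $\alpha_i=\alpha^{q^i}$ for $i\in\Z/(n+1)\Z$, and put $y_i:=y_{\alpha_i}$. Then \eqref{eq:frob} reads
$$
y_{i-1}^{\,q}=u\,(t-\alpha_i)\,y_i .
$$

Fix $j$, and let $v$ be a place of $X$ above $t=\alpha_j$, with ramification index $e$. Scale the coordinates so that $y_j=1$, and put $a:=-v(u)$ for the resulting $u$. For $i\ne j$ we have $v(t-\alpha_i)=0$, so $v(y_i)=q\,v(y_{i-1})+a$. By induction,
$$
v(y_{j+s})=a\,\pi_{s-1}\qquad (0\le s\le n).
$$
The remaining equation, for $i=j$, gives $qa\pi_{n-1}=e-a$, that is, $e=a\pi_n$. But $a$ is an integer and $1\le e\le\pi_n$. Therefore $a=1$ and $e=\pi_n$, and
\begin{equation}\label{eq:valuations}
v(y_{j+s}/y_j)=\pi_{s-1}\qquad(0\le s\le n).
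\end{equation}

In particular $v$ is the only place above $\alpha_j$. By \eqref{eq:valuations} it maps to the point $P_j$ at which only the coordinate $y_j$ is nonzero, and $y_{j+1}/y_j$ is a local parameter at $v$. The points $P_j$ are distinct and lie outside $G$. The remaining places of $X$ lie above $U$, and they form the smooth curve $Y\subset G$. Thus $X\to\PP^n$ is injective on points and on tangent vectors. It is therefore a closed immersion, and $C_M$ is smooth.

The hyperplane $y_0=0$ meets $C_M$ only at the points $P_j$ with $j\neq0$. By \eqref{eq:valuations} the intersection multiplicities are $\pi_0,\ldots,\pi_{n-1}$, so $d(C_M)=\delta_n$.

Finally, $t$ has degree $\pi_n$, which is prime to $q$. It is totally ramified above the $n+1$ points $\alpha_j$ and unramified elsewhere. The Riemann--Hurwitz formula gives
$$
2g-2=-2\pi_n+(n+1)(\pi_n-1),
$$
so $g=(n-1)(\pi_n-1)/2$.
\end{proof}

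\begin{remark}
Let $M$ be irreducible, and let $A$ be multiplication by $T$ on $R$. Then the points of $C_M$ are exactly the $y$ for which $y$, $Ay$ and $Fy$ are linearly dependent. Indeed, such a $y$ is either an eigenvector of $A$, hence one of the $P_j$, or satisfies $Fy=(b+cT)y$ with $b,c\in k$. In the second case $y_i=0$ would force $y_{i-1}=0$, so no coordinate vanishes and $y\in Y$. The converse is clear. For $n=2$ we obtain the equation $\det(y,Ay,Fy)=0$, of degree $q+2$, which defines the plane curves of \cite{tallini} and \cite{hk}.
\end{remark}

\subsection{Extremal curves and their genus}\label{extremal}

\begin{proof}[Proof of Theorem \ref{main}]
{\it (i)} A space-filling curve in $\PP^n$ is nondegenerate and has $\pi_n$ rational points. By Proposition \ref{prop:homma} its degree is at least $\delta_n$. There is an irreducible polynomial of degree $n+1$ over $\F_q$, so Proposition \ref{prop:irreducible} gives the required smooth curve.
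\smallskip

\noindent {\it (ii)} The sequence $(n+1)/\pi_n$ decreases to $0$. By \eqref{eq:delta}, the sequence $\pi_n/\delta_n$, $n\ge1$, therefore decreases to $q-1$. Fix $m\ge1$, and let $C$ be a curve of degree $d$ that is nondegenerate in $\PP^n$. If $n\le m$ then $N(C)\le\pi_m$. If $n>m$ then $N(C)\le d\pi_m/\delta_m$ by Proposition \ref{prop:homma}. Hence
\begin{equation}\label{eq:upper}
M_q(d)\le\max\left(\pi_m,\ d\,\pi_m/\delta_m\right)\qquad\text{for all } d,m\ge1 .
\end{equation}
Together with (i), this gives $M_q(\delta_m)=\pi_m$ for $m\ge2$. Letting $d\to\infty$ and then $m\to\infty$ in \eqref{eq:upper}, we also see that the limit superior of $d^{-1}\max_{e\le d}M_q(e)$ is at most $q-1$.

By Proposition \ref{prop:general}, we have $\max_{e\le d}M_q(e)\ge h(M)$ whenever $h(M)\le(q-1)d$. So it suffices to show that the gaps between consecutive values of $\log h(M)$ tend to $0$.

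For a monic irreducible polynomial $P$ put $\eta_P:=-\log(1-q^{-\deg P})$. Then
$$
\log\big((q-1)h(M)\big)=\deg M\cdot\log q-\sum_{P\mid M}\eta_P .
$$
The number of $P$ of degree $m$ is asymptotic to $q^m/m$, so $\sum_P\eta_P$ diverges, while $\eta_P\to0$. Given $\varepsilon>0$, choose distinct $P_1,\ldots,P_r$ with $\eta_{P_i}<\varepsilon$ for all $i$ and $\sum_i\eta_{P_i}\ge\log q$. Modulo $\log q$, the partial sums of the $\eta_{P_i}$ meet every closed interval of length $\varepsilon$. Now take $M=P_1\cdots P_iP$, where $0\le i\le r$ and $P$ is irreducible of large degree. Every large integer occurs as $\deg P$, and $\eta_P\to0$. Hence every closed interval of length $2\varepsilon$ far enough to the right contains a value of $\log h(M)$, as required.
\smallskip

\noindent {\it (iii)} We drop the index $i$, and write $d$, $N$, $g$ for the invariants of $C=C_i$. Let $C$ be nondegenerate in $\PP^n$, and let $X$ be its normalization. Since $N\le\pi_n$ and $N\to\infty$, we have $n\to\infty$.

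Fix $r\ge1$ and put $s:=r+3$. We may assume that $n\ge s$. Choose one place of $X$ above each rational point of $C$, and let $N'$ be the number of chosen places that are not $s$-regular. Lemma \ref{lem:local} and \eqref{eq:total} give
$$
\frac Nd\cdot\frac{\delta_n}{\pi_n}+\frac{N'}{d}\cdot\frac{q^{n-s}}{\pi_n}\le1 .
$$
The first term tends to $1$, and $q^{n-s}/\pi_n\ge q^{-s}/2$. Hence $N'=o(N)$. So $X$ has at least $(1-o(1))N$ places of degree one, and for large $i$ one of them is $s$-regular.

We can therefore apply Lemma \ref{lem:determinant} below to the pullback of $\mathcal O(1)$. With $a$ and $b$ as in that lemma, we divide by $N$ and obtain
$$
2(q+1)\liminf\frac gN\ \ge\ b-\frac{a}{q-1}
\ =\ \frac{q^2-2}{q-1}\,r+4-\frac{2(q+1)}{q-1}.
$$
The equality uses $(q-1)\delta_{r-1}=\pi_{r-1}-r$. Since $q^2>2$ and $r$ is arbitrary, $g/N\to\infty$.
\end{proof}

\begin{lem}\label{lem:determinant}
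Let $X$ be a smooth curve of genus $g$, let $L$ be a line bundle of degree $d$ on $X$, and let $r\ge1$. Suppose that $L$ has sections $f_0,\ldots,f_{r+3}$ over $\F_q$ such that $\ord_{Q_0}f_c=c$ for all $c$, at some place $Q_0$ of degree one. Put
$$
a:=q^2\pi_{r-1}+2(q+1),\qquad b:=q^2\delta_{r-1}+2r(q+1)+4 .
$$
Then
$$
b\cdot\#X(\F_q)\ \le\ a\,d+(q+1)(2g-2).
$$
\end{lem}

\begin{proof}
Choose a local trivialization of $L$ and a local parameter $z$, and let $f'$ denote $df/dz$. Let $\Delta$ be the determinant of the square matrix of size $r+4$ whose $c$-th column has the entries
$$
f_c,\quad f_c',\quad f_c^{\,q},\quad (f_c')^q,\quad f_c^{\,q^2},\quad f_c^{\,q^3},\quad\ldots,\quad f_c^{\,q^{r+1}} .
$$
Multiplying all $f_c$ by a unit $u$ multiplies $\Delta$ by $u^a$, as one sees by row operations. Replacing $z$ by $\tilde z$ multiplies $\Delta$ by $(dz/d\tilde z)^{q+1}$. So $\Delta$ is a regular section of $L^{\otimes a}\otimes\Omega_X^{\otimes(q+1)}$, a line bundle of degree $ad+(q+1)(2g-2)$. It suffices to show that $\Delta\ne0$, and that $\ord_Q\Delta\ge b$ for every place $Q$ of degree one.

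Each column depends $\F_q$-linearly on $f_c$. Hence a change of basis of the $\F_q$-span of the $f_c$ multiplies $\Delta$ by a nonzero constant, and we may assume that $\ord_Qf_c\ge c$ for all $c$.

Give the rows the weights $1,1,q,q,q^2,\ldots,q^{r+1}$. Consider the term in the expansion of $\Delta$ that pairs each row $\rho$, of weight $w_\rho$, with the column $c(\rho)$. Its order at $Q$ is at least
\begin{equation}\label{eq:term}
\sum_\rho w_\rho\,c(\rho)-(q+1).
\end{equation}
By the rearrangement inequality, \eqref{eq:term} is minimal exactly for the following pairings. The rows of weights $q^{r+1},\ldots,q^2$ are paired with the columns $0,\ldots,r-1$ in this order, the two rows of weight $q$ with the columns $r$ and $r+1$, and the two rows of weight $1$ with the columns $r+2$ and $r+3$. The minimum is
$$
q^2\delta_{r-1}+q(2r+1)+(2r+5)-(q+1)=b .
$$
Thus $\ord_Q\Delta\ge b$.

Now take $Q=Q_0$, and scale the sections so that $f_c=z^c+\cdots$. The sum of the four terms for which \eqref{eq:term} is minimal is
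$$
\pm f_0^{\,q^{r+1}}\cdots f_{r-1}^{\,q^2}\cdot W(f_r,f_{r+1})^q\cdot W(f_{r+2},f_{r+3}),
$$
where $W(f,\tilde f):=f\tilde f'-f'\tilde f$. In every characteristic we have $W(f_c,f_{c+1})=z^{2c}+\cdots$. So this sum has order exactly $b$, while all other terms have larger order. Hence $\Delta\ne0$.
\end{proof}

\begin{remark}
There is an additive version of the construction for affine space, the case considered in \cite{katz}. Let $n\ge2$, put $x_0:=1$, and consider the equations
$$
x_i^{\,q}-x_i=t\,x_{i-1}\qquad(1\le i\le n).
$$
They define a finite \'etale cover of degree $q^n$ of the affine $t$-line. Since $t=x_1^q-x_1$, it is a closed subscheme of $\A^n$, and its fibre over $t=0$ is $\A^n(\F_q)$. At a place above $t=\infty$ with ramification index $e$, the function $x_i$ has a pole of order $e\pi_{i-1}/q^i$. This forces $e=q^n$. So the cover is geometrically irreducible, and its closure in $\PP^n$ has degree $\pi_{n-1}$.

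This degree is the least possible when $n\le q+1$. Indeed, let a curve of degree $d$ contain $\A^n(\F_q)$. The hyperplane at infinity passes through none of these points and can be left out of \eqref{eq:total}. Hence $(\pi_n-1)d\ge q^n\delta_n$, which gives $d>\pi_{n-1}-1$ as soon as $nq^{n-2}<\pi_{n-1}$. We do not know the least degree in the affine case when $n>q+1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ab} N.~Arakelian, H.~Borges, \emph{Bounds for the number of points on curves over finite fields}, Israel J. Math. \textbf{228} (2018), 177--199.

\bibitem{bmv} P.~Beelen, M.~Montanucci, L.~Vicino, \emph{On the constant $D(q)$ defined by Homma}, in: Arithmetic, Geometry, Cryptography, and Coding Theory 2021, Contemp. Math. \textbf{779}, Amer. Math. Soc., 2022.

\bibitem{cdmmm} A.~Campbell, F.~Dedvukaj, D.~McCormick, H.-B.~Moon, J.~Morales, \emph{On algebraic space filling curves}, preprint, 2023.

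\bibitem{gabber} O.~Gabber, \emph{On space filling curves and Albanese varieties}, Geom. Funct. Anal. \textbf{11} (2001), 1192--1200.

\bibitem{hayes} D.~R.~Hayes, \emph{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. \textbf{189} (1974), 77--91.

\bibitem{homma} M.~Homma, \emph{A bound on the number of points of a curve in a projective space over a finite field}, in: Theory and Applications of Finite Fields, Contemp. Math. \textbf{579}, Amer. Math. Soc., 2012, 103--110.

\bibitem{hk} M.~Homma, S.~J.~Kim, \emph{Nonsingular plane filling curves of minimum degree over a finite field and their automorphism groups: supplements to a work of Tallini}, Linear Algebra Appl. \textbf{438} (2013), 969--985.

\bibitem{katz} N.~M.~Katz, \emph{Space filling curves over finite fields}, Math. Res. Lett. \textbf{6} (1999), 613--624.

\bibitem{lang} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

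\bibitem{poonen} B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2) \textbf{160} (2004), 1099--1127.

\bibitem{quebbemann} H.-G.~Quebbemann, \emph{Cyclotomic Goppa codes}, IEEE Trans. Inform. Theory \textbf{34} (1988), 1317--1320.

\bibitem{sv} K.-O.~St\"ohr, J.~F.~Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\bibitem{tallini} G.~Tallini, \emph{Sulle ipersuperficie irriducibili d'ordine minimo che contengono tutti i punti di uno spazio di Galois $S_{r,q}$}, Rend. Mat. e Appl. (5) \textbf{20} (1961), 431--479.

\bibitem{thakur} D.~S.~Thakur, \emph{Gauss sums for $\F_q[T]$}, Invent. Math. \textbf{94} (1988), 105--112.

\end{thebibliography}

\end{document}
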